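\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,vmargin=2.2cm,hmargin=1.9cm]{geometry}
\usepackage{enumitem,booktabs,array}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\Ex{\mathbb E}
\def\p{\mathbb P}
\def\Q{\mathcal Q}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\cC{\mathcal C}
\def\pd{\partial}
\def\dd{\,\mathrm d}
\def\ee{\mathrm e}
\def\ii{\mathrm i}
\def\er{\mathfrak e}
\def\one{\mathbf 1}
\def\fa{f^{\rm app}}
\newcommand{\norm}[1]{\|#1\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{MGoal}{Main Goal}
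\newtheorem*{HypW}{Hypothesis $({\mathbf H}_W)$}
\numberwithin{equation}{section}

\title{{\bf Noise-induced blow-up in the two-dimensional Euler equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the incompressible Euler equations on $\T^2$ with a linear noise whose amplitude is a skew-adjoint pseudo-differential operator with constant coefficients. Such a noise conserves both energy and enstrophy. Karlsen, Tang and Wang asked whether strong solutions are global, as they are without noise. We show that in general they are not. We construct one operator, of high but finite order, and one $C^\infty$ initial datum such that, for any positive intensity of the Stratonovich noise, small multiples of this datum blow up in finite time with probability as close to one as desired. The proof is pathwise. It also gives blow-up for Marcus noise and for a deterministic dispersive perturbation.
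\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The incompressible Euler equations on $\T^2=(\R/2\pi\Z)^2$ are
\begin{equation}\label{Euler}
\pd_tu+(u\cdot\nabla)u+\nabla P=0,\qquad \operatorname{div}u=0,\qquad u=(u_1,u_2)(t,x,y).
\end{equation}
For velocities of zero mean, the vorticity $\omega=\pd_xu_2-\pd_yu_1$ solves
\begin{equation*}
\pd_t\omega=B(\omega,\omega),\qquad B(a,b)\triangleq-u[a]\cdot\nabla b,\qquad u[a]\triangleq(-\pd_y,\pd_x)\Delta^{-1}a.
\end{equation*}
Hence $\norm{\omega}_{L^\infty}$ is conserved, and smooth solutions exist for all time \cite{Wolibner,Yudovich,MB}. This argument is fragile, because a non-local linear perturbation destroys the $L^\infty$ bound even if it is an isometry of every Sobolev space. Constantin and Vicol \cite{CV} considered the skew-adjoint forcing by a Riesz transform and proved global regularity after adding a weak dissipation. For Riesz-type forcing without dissipation, ill-posedness in $L^\infty$ was proved by Elgindi and Masmoudi \cite{EM} and by Elgindi and Shikh Khalil \cite{ES}. These results show rapid growth of the vorticity, but they do not produce a singularity.

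\subsection{Motivations and main goal}

Noise in fluid equations is mostly studied for its regularising effect. Suitable transport noise delays or prevents blow-up with high probability \cite{FL,Agresti,JR}, and fast-growing non-linear noise prevents it almost surely \cite{TW,BMX,APT}. In two dimensions, a noise that transports the vorticity preserves global well-posedness \cite{BFM}.

Pseudo-differential noise is a non-local extension of transport noise. It was introduced by Tang and Wang \cite{TW}. Alonso-Or\'an, Pang and Tang \cite{APT} used it for the Camassa--Holm equation, and their paper is our starting point. Their analysis rests on two facts. First, a (nearly) skew-adjoint amplitude with constant coefficients cancels from the Sobolev estimates, whatever its order, uniformly along the approximation scheme. Second, on bounded sets of a strong norm the solutions are stable in a weaker norm.

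Karlsen, Tang and Wang \cite{KTW} developed the local theory of the Euler equations with such noise, in the Stratonovich and Marcus senses. In \cite[Section 8.3.3]{KTW} they pose the following open problem. Suppose that the amplitudes are independent of the space variable and skew-adjoint, and that one of them is non-local. Is the strong solution in two dimensions global? They note that one might expect so, since the noise is linear and conserves the energy.

\begin{MGoal}
\textit{To decide whether a linear, conservative, pseudo-differential noise can destroy the global regularity of the two-dimensional Euler equations.}
\end{MGoal}

We therefore consider
\begin{equation}\label{SE}
\mathrm du+\big[(u\cdot\nabla)u+\nabla P\big]\dd t=\kappa\,\Q u\circ\mathrm dW(t),\qquad \operatorname{div}u=0,\qquad (x,y)\in\T^2,
\end{equation}
where
\begin{itemize}\setlength\itemsep{0em}
\item $\Q$ is the Fourier multiplier with symbol $\ii q$, and $q$ is real and odd;
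\item $\kappa>0$ is the noise intensity;
\item $W$ is a real Brownian motion. We also allow a L\'evy process, and then $\circ\,\mathrm dW$ is the Marcus differential.
\end{itemize}

It is known that noise can make a planar differential equation explode \cite{Scheutzow}. Blow-up is also known for some stochastic equations that are already singular without noise, see \cite{dBD} for the Schr\"odinger equation and \cite{AGMT} for the C\'ordoba--C\'ordoba--Fontelos equation. We know of no earlier example of blow-up from smooth data for \eqref{SE}, or for its deterministic version $W(t)=t$.

\subsection{Summary of the main results}

The question of \cite{KTW} has a negative answer. The table below outlines the results, all of which concern the same operator $\Q$ and the same smooth field $u_0$. Precise statements are in Section \ref{sec:statements}, and the limits of the construction are described in Remark \ref{rem:scope}.

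\begin{center}
\begin{tabular}{>{\raggedright\arraybackslash}p{4.3cm}>{\raggedright\arraybackslash}p{5.6cm}>{\raggedright\arraybackslash}p{5.4cm}}
\toprule
\textsc{Results}&\textsc{Driving signal and datum}&\textsc{Conclusion}\\
\midrule
\textbf{Large intensity} (Theorem~\ref{T1})&Brownian, jump or mixed noise; datum $u_0$&Blow-up by time $1$ with probability at least $1-C/\kappa$\\
\midrule
\textbf{Any intensity} (Theorem~\ref{T2}\,(1))&Brownian noise; datum $\delta u_0$&Blow-up by time $1/\delta$ with probability at least $1-C\delta/\kappa^2$\\
\midrule
\textbf{No randomness} (Theorem~\ref{T2}\,(2))&$W(t)=t$; datum $\delta u_0$ with $\delta$ small&Blow-up by time $1/\delta$\\
\bottomrule
\end{tabular}
\end{center}

\textbf{Plan of the paper.} Section \ref{sec:background} fixes the notation, states the theorems and explains the mechanism. Section \ref{sec:aux} contains the cancellation and stability lemmas. In Section \ref{sec:construction} we define the noise and the datum, and we show that the noise confines the solution to a prescribed set of frequencies. Section \ref{sec:cascade} analyses the cascade on this set. The theorems are deduced in Section \ref{sec:proofs}.

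\section{Background, main results and remarks}\label{sec:background}

\subsection{Notations and background}

Frequencies are written $\xi=(j,l)\in\Z^2\setminus\{0\}$, or $\eta=(\eta_1,\eta_2)$ and $\zeta=(\zeta_1,\zeta_2)$. We put $\zeta\times\eta=\zeta_1\eta_2-\zeta_2\eta_1$. A \emph{line} is a set $\{j=\text{const}\}$, and the \emph{axis} is the line $\{j=0\}$. For a function $a=\sum a_\xi\ee^{\ii(jx+ly)}$ of zero mean, let
\[
\norm a^2\triangleq\sum_\xi|a_\xi|^2,\qquad |a|_s\triangleq\sum_\xi|\xi|^s|a_\xi|,\qquad \norm a_\infty\triangleq\sup|a|.
\]
The inner product of $\norm\cdot$ is $\langle\cdot,\cdot\rangle$, and $\langle a\rangle_x$ is the average of $a$ in $x$. The \emph{part of $a$ on} a set of frequencies is its Fourier projection onto that set. We take $y\in[-\pi,\pi]$, so that $|y|\lesssim|1-\ee^{\ii y}|$. Thus $\norm{y^ia}$ is bounded, up to a constant, by the $\ell^2$ norm of the $i$-th differences in $l$ of the coefficients of $a$.

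As in \cite{APT}, $\mathcal S_0^r$ denotes the symbols of order $r$ that depend only on the frequency. Our symbol will be a smooth function on $\R^2$ with $|\pd^\nu q(\xi)|\le C_\nu(1+|\xi|)^{r-|\nu|}$ for all multi-indices $\nu$, so its restriction to $\Z^2$ is a toroidal symbol of order $r$. Since $q$ is real and odd, $\Q$ is real and skew-adjoint, and $\ee^{t\Q}$ is unitary on every $H^s$.

\subsection{Definitions and hypotheses}

Let $X:[0,\infty)\to\R$ be a c\`adl\`ag path with $X(0)=0$. We write
\[
\pd_t^Xa\triangleq\ee^{X(t)\Q}\,\pd_t\big(\ee^{-X(t)\Q}a\big).
\]

\begin{definition}\label{def:sol}
Let $s>1$. An \emph{$H^s$ solution driven by $X$} on $[0,\tau)$ is a function $\omega$ such that $\ee^{-X\Q}\omega$ is continuous in $H^s$ and locally Lipschitz in $H^{s-1}$, and
\begin{equation}\label{path}
\pd_t^X\omega=B(\omega,\omega)\quad\text{for almost every }t.
\end{equation}
It is \emph{smooth} if this holds for every $s$.
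\end{definition}

The Stratonovich and Marcus differentials obey the ordinary chain rule \cite{Applebaum}. Apply it to $\ee^{-\ii\kappa q(\xi)W(t)}\omega_\xi(t)$ for each $\xi$. This shows that the strong solutions of \eqref{SE} are the adapted processes whose vorticity solves \eqref{path} with $X=\kappa W$. The maximal existence time is denoted by $\tau^*$, see Lemma \ref{L:local}.

\begin{HypW}
$W$ is a real L\'evy process with $\Ex\,\ee^{\ii aW(t)}=\ee^{-t\Psi(a)}$ and $\liminf_{|a|\to\infty}|\Psi(a)|/|a|>0$.
\end{HypW}

\begin{example}
The hypothesis holds for Brownian motion, and for its sum with any independent L\'evy process. It holds for the pure-jump process with L\'evy measure $|r|^{-1-a}\one_{\{|r|\le1\}}\dd r$, where $1\le a<2$. It also holds for $W(t)=t$.
\end{example}

\subsection{Statements of main results}\label{sec:statements}

\begin{theorem}\label{T1}
There are a real odd function $q$ with $\ii q\in\mathcal S_0^{266}$ and a divergence-free field $u_0\in C^\infty(\T^2;\R^2)$ of zero mean with the following properties. Let $W$ satisfy Hypothesis $({\mathbf H}_W)$, and let $(u,\tau^*)$ be the maximal solution of \eqref{SE} with $u(0)=u_0$.
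\begin{enumerate}[label={\bf(\arabic*)}]
\item \textup{(\textbf{Finite-time blow-up})} There is a constant $C_W$ such that
\[
\p(\tau^*\le1)\ge1-C_W\kappa^{-1},\qquad\kappa>0.
\]
For Brownian motion, $\kappa^{-1}$ can be replaced by $\kappa^{-2}$.
\item \textup{(\textbf{Nature of the singularity})} The norms $\norm{u(t)}_{L^2}$ and $\norm{\omega(t)}_{L^2}$ are constant on $[0,\tau^*)$, while
\[
\int_0^{\tau^*}\norm{\omega(t)}_{L^\infty}\dd t=\infty\quad\text{on }\{\tau^*<\infty\}.
\]
\end{enumerate}
\end{theorem}

By scaling, neither a large noise nor a large datum is needed.

\begin{theorem}\label{T2}
Let $q$ and $u_0$ be as in Theorem \ref{T1}. Fix any $\kappa>0$, and let $u(0)=\delta u_0$ with $\delta>0$.
\begin{enumerate}[label={\bf(\arabic*)}]
\item \textup{(\textbf{Stratonovich noise})} If $W$ is a Brownian motion, then $\p(\tau^*\le1/\delta)\ge1-C\delta\kappa^{-2}$, with $C$ independent of $\delta$ and $\kappa$.
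\item \textup{(\textbf{Deterministic dispersion})} For all sufficiently small $\delta$, the smooth solution of $\pd_t\omega+u\cdot\nabla\omega=\kappa\Q\omega$ blows up at a time $\tau^*\le1/\delta$.
\end{enumerate}
\end{theorem}

\subsection{Remarks on the main difficulties and novelties}

\begin{remark}[Role of the noise]
In \cite{APT,TW} the cancellation shows that the noise is harmless in the energy estimates. We use it as a freedom of design: the symbol can be very large on some frequencies and zero on others, and no energy estimate is affected. Our $q$ vanishes on a sparse union of segments. The interactions that leave these segments oscillate and nearly cancel, while the interactions among them survive. The surviving system conserves energy and enstrophy, but it has no maximum principle. The stability in a weaker norm then lets us work only with finite-dimensional approximations.
\end{remark}

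\begin{remark}[The cascade]
Generation $n$ consists of an \emph{eddy}, with frequencies near $(k_n,\pm k_n)$, and a \emph{packet}, with frequencies on the lines $|j|=k_n/2$. The scales $k_n$ grow super-exponentially. Two linear processes alternate.
\begin{itemize}\setlength\itemsep{0em}
\item The eddy compresses the packet towards $\{y=0\}$. The lines $|j|=3k_n/2$ are blocked by the noise, so the compression is a one-dimensional dilation that preserves the $L^2$ norm. The amplitude of the packet therefore grows.
\item When the packet reaches the frequency $|l|\approx\sqrt2\,k_{n+1}$, it is unstable. The next eddy, which was tiny until then, grows exponentially together with two \emph{side bands}.
\end{itemize}
Three points need care. The packet must not be used up by the instability, so we place the instability just above its threshold. Errors must not pass from one generation to the next, and the two side bands keep the phase of the eddy constant for this purpose. Finally, the centre of the compression must not move, which is ensured by odd symmetry in $y$.
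\end{remark}

\begin{remark}[Related ideas]
Building a singularity by keeping only selected interactions is the idea of Tao \cite{Tao}, who changes the non-linearity. Here the non-linearity is that of \eqref{Euler}, and a linear term makes the selection. Averaging of non-resonant interactions is classical \cite{BMN}, and specially designed resonant sets are used in \cite{CKSTT}. The pathwise use of the integrals $\int\ee^{\ii aW}\dd t$ comes from \cite{CaG,ChG}. The instability of the middle wave number in a triad goes back to Fj{\o}rtoft \cite{Fjortoft}. Cascades in which each layer amplifies a much finer one were developed by C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}. See also \cite{Palasek} for a shell model and \cite{ABC} for the three-dimensional Euler equations.
\end{remark}

\begin{remark}[Scope]\label{rem:scope}
The symbol is specially constructed, and we have not tried to lower its order. The proof uses periodicity in $x$. We make no claim about $\R^2$, or about particular operators of low order such as the Riesz transform.
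\end{remark}

\section{Auxiliary results}\label{sec:aux}

In this section $q$ is any real odd symbol. The first lemma is the cancellation property of \cite{TW,APT}. For exactly skew-adjoint multipliers it is an identity.

\begin{lemma}\label{L:cancel}
Let $\mathcal M$ be a Fourier multiplier, and let $\mathcal M\ee^{-X\Q}a$ be Lipschitz in time with values in $L^2$. Then
\[
\frac{\mathrm d}{\mathrm dt}\norm{\mathcal Ma}^2=2\operatorname{Re}\langle\mathcal M\pd_t^Xa,\mathcal Ma\rangle\quad\text{almost everywhere.}
\]
\end{lemma}
\begin{proof}
The operator $\ee^{X(t)\Q}$ is unitary and commutes with $\mathcal M$.
\end{proof}

\begin{lemma}\label{L:local}
For each path $X$ and each smooth $\omega_0$ of zero mean, \eqref{path} has a maximal smooth solution on an interval $[0,\tau^*)$. It is unique among $H^s$ solutions with $s>1$, and it conserves energy and enstrophy. If $\tau^*<\infty$, then $\int_0^{\tau^*}\norm\omega_\infty\dd t=\infty$. For $X=\kappa W$ the solution is adapted.
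\end{lemma}
\begin{proof}
By Lemma \ref{L:cancel}, the Galerkin approximations obey the same estimate $\frac{\mathrm d}{\mathrm dt}\norm u_{H^s}\le C_s\norm{\nabla u}_\infty\norm u_{H^s}$ as for $X=0$. The same is true of the $L^2$ estimate for the difference of two velocities and of the two conservation laws. The energy method and the Beale--Kato--Majda argument in \cite[Chapter 3]{MB} use only these estimates, so they apply without change. The solution is a limit of Galerkin approximations, which are adapted. See \cite{TW,KTW} for a much more general local theory.
\end{proof}

Let $k_N\to\infty$, and let $J_N$ be the projection onto $\{|j|\le k_{N+1}/10,\ |l|\le10k_{N+1}\}$. Consider
\begin{equation}\label{Gal}
\pd_t^X\omega^N=J_NB(\omega^N,\omega^N),\qquad\omega^N(0)=J_N\omega_0.
\end{equation}
This is a finite system of differential equations for $\ee^{-X\Q}\omega^N$. It conserves $\norm{\omega^N}$, so its solution is global. The moduli $|\omega^N_\xi|$ are continuous in time.

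\begin{lemma}\label{L:stab}
If $\tau^*>1$, then $\sup_N\sup_{t\le1}\norm{\omega^N(t)}_{H^2}<\infty$.
\end{lemma}
\begin{proof}
Let $u=u[\omega]$, $u^N=u[\omega^N]$ and $v=u^N-J_Nu$. We have
\[
u^N\cdot\nabla u^N-u\cdot\nabla u=u^N\cdot\nabla v+v\cdot\nabla J_Nu+(J_Nu\cdot\nabla J_Nu-u\cdot\nabla u).
\]
The first term on the right is orthogonal to $v$. By Lemma \ref{L:cancel},
\[
\frac{\mathrm d}{\mathrm dt}\norm v\le C\norm v+C\norm{u-J_Nu}_{H^1}\le C\norm v+Ck_{N+1}^{-3},
\]
where $C$ depends only on $\sup_{t\le1}\norm u_{H^4}$. Since $v(0)=0$, we get $\norm v_{H^3}\le Ck_{N+1}^3\norm v\le C$ on $[0,1]$.
\end{proof}

Next we record the Fourier form of the non-linearity:
\begin{equation}\label{B}
B(a,b)_\xi=\sum_{\eta+\zeta=\xi}\frac{\zeta\times\eta}{|\eta|^2}a_\eta b_\zeta,\qquad
B(a,a)_\xi=\frac12\sum_{\eta+\zeta=\xi}c(\eta,\zeta)a_\eta a_\zeta,\qquad
c(\eta,\zeta)\triangleq(\zeta\times\eta)\Big(\frac1{|\eta|^2}-\frac1{|\zeta|^2}\Big).
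\end{equation}
Since $|\zeta\times\eta|=|\xi\times\eta|=|\xi\times\zeta|$, we have
\begin{equation}\label{cbound}
\frac{|\zeta\times\eta|}{|\eta|^2}\le\frac{\min\{|\xi|,|\zeta|\}}{|\eta|},\qquad
|c(\eta,\zeta)|\le\frac{|\xi|}{\min\{|\eta|,|\zeta|\}},\qquad
|c(\eta,\zeta)|\lesssim\frac{|\xi|^2}{(|\eta|+|\zeta|)^2}\ \text{ if }|\eta|+|\zeta|\ge4|\xi|.
\end{equation}

\begin{lemma}\label{L:osc}
Let $W$ be a real L\'evy process with exponent $\Psi$. If $|\Psi(a)|\ge1$, then
\[
\Ex\sup_{t\le1}\Big|\int_0^t\ee^{\ii aW(t')}\dd t'\Big|^2\le\frac{24}{|\Psi(a)|}.
\]
\end{lemma}
\begin{proof}
The process $\ee^{\ii aW(t)}-1+\Psi(a)\int_0^t\ee^{\ii aW}\dd t'$ is a martingale with second moment $2t\operatorname{Re}\Psi(a)$. By Doob's inequality, the left-hand side is at most $(8+16|\Psi(a)|)/|\Psi(a)|^2$.
\end{proof}

\section{Construction of the noise and of the initial datum}\label{sec:construction}

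\subsection{Scales and active frequencies}

Let $L_0$ be a large power of $2$, and put
\[
L_{n+1}\triangleq L_n^2,\qquad k_n\triangleq2^{L_n},\qquad h_n\triangleq k_n/2,\qquad n\ge0.
\]
Then $k_{n+1}=k_n^{L_n}$. From now on, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $L_0$, $n$, $N$, $t$ or $X$. We take $L_0$ large enough to absorb them. We use without comment that any fixed power of $L_{n+1}$ is much smaller than $k_n$, and that any fixed power of $k_n$ is much smaller than $k_{n+1}$.

For $n\ge1$ define the integers
\[
\rho_n\triangleq L_n^{-160}k_n,\qquad d_n\triangleq2\rho_n+1,\qquad p_n\triangleq\big\lceil(\sqrt2+L_n^{-120})k_n\big\rceil,
\]
and the positive numbers
\begin{equation}\label{alpha}
\alpha_n\triangleq p_nk_n\Big(\frac1{2k_n^2}-\frac1{p_n^2}\Big)\asymp L_n^{-120},\qquad
\alpha_n'\triangleq p_nk_n\Big(\frac1{p_n^2}-\frac1{k_n^2+(k_n+p_n)^2}\Big)\asymp1,
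\end{equation}
\begin{equation}\label{mu}
\gamma_n\triangleq\sqrt{\alpha_n/\alpha_n'}\asymp L_n^{-60},\qquad\sigma_n\triangleq L_n^8,\qquad
\mu_{n-1}\triangleq\frac{\sigma_n\sqrt{p_n}}{d_n\sqrt{2\alpha_n\alpha_n'}}\asymp L_n^{228}k_n^{-1/2}.
\end{equation}
The number $\sigma_n$ will bound the growth rate of eddy $n$, and $\mu_n$ will be the initial size of generation $n$. Set
\[
(j_n^0,m_n^0)\triangleq(k_n,k_n),\qquad(j_n^\pm,m_n^\pm)\triangleq(k_n\pm h_{n-1},\ k_n+p_n\pm5\rho_n).
\]
The frequencies of the packets, and those of the eddies with their side bands, are
\[
\cP_n\triangleq\big\{|j|=h_n,\ k_n^8\le|l|\le3k_{n+1}\big\}\quad(n\ge0),\qquad
\cE_n\triangleq\bigcup_{s\in\{0,+,-\}}\big\{|j|=j_n^s,\ \big||l|-m_n^s\big|\le\rho_n\big\}\quad(n\ge1),
\]
and $\cE_0\triangleq\emptyset$. The \emph{core} of $\cP_n$ is its subset $2k_n^8\le|l|\le2k_{n+1}$. The \emph{core} of $\cE_n$ is obtained by replacing the half-width $\rho_n$ with $(1-L_n^{-80})\rho_n$. Finally, let
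\[
\cD\triangleq\{j=0\}\cup\bigcup_{n\ge0}(\cE_n\cup\cP_n).
\]
We call a frequency \emph{active} if it lies in $\cD$, and \emph{outer} otherwise.

\subsection{The symbol}

We call $(\xi,\eta,\zeta)$ an \emph{outer triad} if $\xi=(j,l)$ is outer, $\eta+\zeta=\xi$, and $\eta,\zeta\notin\{0,(j,-l)\}$. Its phase is
\[
\Phi\triangleq q(\eta)+q(\zeta)-q(\xi).
\]

\begin{lemma}\label{L:symbol}
There is a real function $q$ with $\ii q\in\mathcal S_0^{266}$ which is odd in $j$, even in $l$, vanishes on all cores, and satisfies
\begin{equation}\label{nonres}
|\Phi|\gtrsim|\xi|^{256}(|\eta|+|\zeta|)^{-9}\quad\text{for every outer triad.}
\end{equation}
\end{lemma}
\begin{proof}
Fix a smooth even $\theta_1:\R\to[0,1]$, equal to $1$ on $[-\frac1{20},\frac1{20}]$ and supported in $[-\frac1{10},\frac1{10}]$. To each $\cP_n$, and to each of the three pieces of each $\cE_n$, we attach two functions:
\begin{align*}
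\theta(\xi)&=\theta_1(j/l)\,\theta_2(l),& D(\xi)&=(j^2-h_n^2)/|\xi|^2&&\text{for }\cP_n,\\
\theta(\xi)&=\theta_1\big((|j|-j_n^s)/\rho_n\big)\,\theta_2(l),& D(\xi)&=(j^2-(j_n^s)^2)/|\xi|^2&&\text{for the piece $s$ of }\cE_n.
\end{align*}
Here $\theta_2$ is a standard even cut-off with values in $[0,1]$. It equals $1$ on the range of $l$ in the core, and it is supported in the range of $l$ in the whole piece. The supports of the functions $\theta$ are pairwise disjoint. Put
\[
G\triangleq1-\sum\theta\,(1-D^2).
\]
Then $G$ is smooth, even in each variable, and zero on the cores. An outer lattice point in the support of some $\theta$ is not on the corresponding lines, so there $G\ge\min\{1,D^2\}\ge|\xi|^{-4}$. Hence $G\ge|\xi|^{-4}$ at all outer frequencies. The shortest length scale in $G$ at frequency $k_n$ is $L_n^{-240}k_n$, so
\[
|\pd^\nu G(\xi)|\le C_\nu\big(\log(2+|\xi|)\big)^{240|\nu|}(1+|\xi|)^{-|\nu|}.
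\]
For a real polynomial $\Upsilon$ of degree at most $2$ in two variables, let
\[
q_\Upsilon(\xi)\triangleq G(\xi)\,|\xi|^{260}\,j\,\Upsilon(j^2,l^2).
\]
This function has all the required properties except possibly \eqref{nonres}.

Fix an outer triad, and let $R=|\eta|+|\zeta|$. Its phase $\Phi_\Upsilon$ is a linear functional of $\Upsilon\in\R^6$. If $(\eta_1^2,\eta_2^2)\ne(j^2,l^2)$, choose one of the polynomials $T_1-\eta_1^2$, $T_2-\eta_2^2$ that does not vanish at $(T_1,T_2)=(j^2,l^2)$. Otherwise choose the constant $1$. Do the same for $\zeta$, and let $\Upsilon_*$ be the product. Then $|\Upsilon_*|\lesssim R^4$, and $|\Upsilon_*(j^2,l^2)|\ge1$ because this value is a non-zero integer.

In the first case $q_{\Upsilon_*}(\eta)=0$. In the second case $\eta_1=-j$, because $\eta\ne(j,\pm l)$, and so $q_{\Upsilon_*}(\eta)=-q_{\Upsilon_*}(\xi)$. The same holds for $\zeta$. Therefore $|\Phi_{\Upsilon_*}|\ge|q_{\Upsilon_*}(\xi)|\ge|\xi|^{256}$, and the functional has norm $\gtrsim R^{-4}|\xi|^{256}$.

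It follows that the set of $\Upsilon$ in the unit ball with $|\Phi_\Upsilon|<\varepsilon|\xi|^{256}R^{-9}$ has measure $\lesssim\varepsilon R^{-5}$. The sum of $R^{-5}$ over $(\eta,\zeta)\in\Z^4\setminus\{0\}$ is finite. For a small absolute $\varepsilon$, some $\Upsilon$ lies in none of these sets. We take $q=q_\Upsilon$.
\end{proof}

The operator $\Q$ is not a differential operator, because a polynomial that vanishes on the cores of all $\cP_n$ is zero.

\subsection{The initial datum}

We work with real vorticities that are odd in $y$, that is,
\begin{equation}\label{sym}
\omega_{(j,-l)}=-\omega_{(j,l)},\qquad\omega_{(-j,l)}=-\overline{\omega_{(j,l)}}.
\end{equation}
Since $q$ is even in $l$, equations \eqref{path} and \eqref{Gal} preserve this class. For such fields $\omega$ and $u_2$ vanish on $\{y=0\}$.

Fix a smooth $F:\R\to[0,1]$, supported in $[0,1]$ and equal to $1$ on $[\frac1{10},\frac12]$. Let
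\[
\ell_0(0)\triangleq\ee^{1/5}p_1,\qquad\ell_n(0)\triangleq k_n^{12}\quad(n\ge1).
\]
We index $\mathbb C^{d_n}$ by the integers $|m|\le\rho_n$, and write $\one=d_n^{-1/2}(1,\dots,1)$. Let $\chi_n(m)$ be $d_n^{-1/2}$ times a standard cut-off with values in $[0,1]$, equal to $1$ for $|m|\le(1-2L_n^{-80})\rho_n$ and to $0$ for $|m|\ge(1-L_n^{-80})\rho_n$. Then
\begin{equation}\label{chi}
\norm{\chi_n}\le1,\qquad\norm{\chi_n-\one}\lesssim L_n^{-40},\qquad\norm{\chi_n(\cdot+1)-2\chi_n+\chi_n(\cdot-1)}\lesssim L_n^{480}k_n^{-2}.
\end{equation}
Define $\omega_0$ by \eqref{sym} and
\begin{equation}\label{data}
(\omega_0)_{(h_n,l)}\triangleq\mu_nl^{-1/2}F\Big(\log\frac{\ell_n(0)}l\Big)\quad(n\ge0,\ l>0),\qquad
(\omega_0)_{(k_n,k_n+m)}\triangleq\mu_n\chi_n(m)\quad(n\ge1,\ |m|\le\rho_n),
\end{equation}
all other coefficients being zero. Put $u_0\triangleq u[\omega_0]$. For $n\ge1$, generation $n$ has frequencies $|\xi|\le2k_n^{12}$ and norm $\lesssim\mu_n\le k_n^{-L_n/3}$. Hence $\omega_0\in C^\infty$. Also $\norm{\omega_0}\le1$.

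\subsection{Confinement by the noise}

\begin{definition}\label{def:osc}
Let $K\ge4$. A path $X$ is \emph{$K$-oscillating} if
\[
\sup_{t\le1}\Big|\int_0^t\ee^{\ii\Phi X(t')}\dd t'\Big|\le K^{-4}|\xi|^{-58}
\]
for every outer triad with $|\eta|+|\zeta|\le K|\xi|^{12}$.
\end{definition}

A \emph{weight} is a function $w:\Z\to[1,\infty)$ with $w(j+j')\le w(j)w(j')$.

\begin{lemma}\label{L:confine}
There is an absolute constant $K$ with the following property. Let $X$ be $K$-oscillating, let $\omega=\omega^N$ solve \eqref{Gal} with the datum \eqref{data}, and let $w$ be a weight. Suppose that $T\le1$ and $\sum_{\xi\in\cD}w(j)^2|\omega_\xi|^2\le400$ on $[0,T]$. Then
\begin{equation}\label{confine}
w(j)|\omega_\xi(t)|\le|\xi|^{-20},\qquad\xi\notin\cD,\quad t\le T.
\end{equation}
\end{lemma}
\begin{proof}
There are finitely many modes, and the outer ones vanish at $t=0$. By continuity it suffices to assume \eqref{confine} on an interval $[0,T']\subset[0,T]$ and to improve it there by a factor $\frac12$. Under this assumption $\sum_\xi w(j)^2|\omega_\xi|^2\lesssim1$.

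Let $\widetilde\omega=\ee^{-X\Q}\omega$. For $\xi$ in the range of $J_N$,
\begin{equation}\label{interaction}
\pd_t\widetilde\omega_\xi=\frac12\sum_{\eta+\zeta=\xi}c(\eta,\zeta)\,\ee^{\ii\Phi X}\,\widetilde\omega_\eta\widetilde\omega_\zeta.
\end{equation}
By the Cauchy--Schwarz inequality, $w(j)\sum_{\eta+\zeta=\xi}|\omega_\eta\omega_\zeta|\lesssim1$. With \eqref{cbound} this gives $w(j)|\pd_t\widetilde\omega_\xi|\lesssim|\xi|$ for all $\xi$.

Now let $\xi$ be outer and put $R=K|\xi|^{12}$. We split the sum in \eqref{interaction} into three parts.

The pair $\{(j,-l),(0,2l)\}$ contributes $\ii\vartheta(t)\widetilde\omega_\xi$ with $\vartheta$ real and $|\vartheta|\le|\xi|$. Indeed, \eqref{sym} shows that $\omega_{(j,-l)}=-\omega_\xi$ and that $\omega_{(0,2l)}$ is purely imaginary, and $\norm\omega\le1$.

By \eqref{cbound}, the pairs with $|\eta|+|\zeta|>R$ contribute $O\big(K^{-2}|\xi|^{-22}/w(j)\big)$.

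There remain $O(R^2)$ pairs, all covered by Definition \ref{def:osc}. For each of them, an integration by parts gives
\[
w(j)\Big|\int_0^t\ee^{\ii\Phi X}\widetilde\omega_\eta\widetilde\omega_\zeta\dd t'\Big|\lesssim K^{-4}|\xi|^{-58}R.
\]
Since $|c|\le|\xi|$, we conclude that
\[
\widetilde\omega_\xi(t)=\int_0^t\ii\vartheta\,\widetilde\omega_\xi\dd t'+I(t),\qquad w(j)|I(t)|\lesssim K^{-1}|\xi|^{-21}.
\]
As $\vartheta$ is real, $|\widetilde\omega_\xi-I|\le\int_0^t|\vartheta I|\dd t'$. Hence $w(j)|\omega_\xi|\lesssim K^{-1}|\xi|^{-20}$, and we choose $K$ large.
\end{proof}

\section{The eddy--packet cascade}\label{sec:cascade}

Fix $K$ as in Lemma \ref{L:confine}. This section is deterministic, and it proves the following result.

\begin{proposition}\label{P:growth}
If $X$ is $K$-oscillating, then $\int_0^1|\omega^N(t)|_0\dd t\ge\frac12L_{N+1}$ for every $N\ge1$.
\end{proposition}

We fix $N$ and write $\omega=\omega^N$. The range of $J_N$ contains $\cE_n\cup\cP_n$ for $n\le N$, and it does not meet these sets for $n>N$. Terms that refer to generations $n>N$ are therefore zero. When an index is dropped, $L^a$ means a power of $L=L_n$.

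\subsection{Step 1: the bootstrap assumptions}

For $0\le n\le N$, let $\Pi_n$ be the projection onto
\[
\cC_n\triangleq\cP_n\cup\big\{j=0,\ k_{n+1}^{1/10}\le|l|\le10k_{n+1}\big\},
\]
and let $f_n\triangleq\Pi_n\omega$. Note that $|l|\ge k_n^8$ on $\cC_n$. For $1\le n\le N$, define $z_n=(z_n^0,z_n^+,z_n^-)\in\mathbb C^3\otimes\mathbb C^{d_n}$ by
\[
z_n^0(m)\triangleq\omega_{(k_n,k_n+m)},\qquad z_n^\pm(m)\triangleq-\gamma_n^{-1}\omega_{(j_n^\pm,m_n^\pm+m)},\qquad|m|\le\rho_n.
\]
The compression rate of eddy $n$ and its majorant are
\[
\lambda_n\triangleq\sum_{|l-k_n|\le\rho_n}\frac{2k_nl}{k_n^2+l^2}\,\omega_{(k_n,l)},\qquad
\Lambda_n\triangleq\sum_{|l-k_n|\le\rho_n}\frac{2k_nl}{k_n^2+l^2}\,|\omega_{(k_n,l)}|,
\]
and we put $\lambda_0=\Lambda_0=0$. The predicted top frequency of packet $n$ and the predicted size of eddy $n$ are $\ell_n$ and $Z_n$, where
\begin{equation}\label{ellZ}
\ell_n(t)\triangleq\ell_n(0)\exp\int_0^t\Lambda_n\dd t',\qquad
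\Sigma_n(t)\triangleq\sigma_n\int_0^tF\Big(\log\frac{\ell_{n-1}(t')}{p_n}\Big)\dd t',\qquad
Z_n\triangleq\mu_n\cosh\Sigma_n.
\end{equation}
These functions are non-decreasing. Let $T$ be the largest time in $[0,1]$ such that, on $[0,T]$,
\begin{equation}\label{boot}
\norm{f_n}\le4\mu_n\quad(0\le n\le N);\qquad
\norm{z_n}\le3Z_n,\quad\sqrt{d_n}\,Z_n\le L_n^{11},\quad\ell_n\le\ee^{1/4}p_{n+1}\quad(1\le n\le N).
\end{equation}
All these quantities are continuous, and the inequalities are strict at $t=0$. In Steps 2--4 we work on $[0,T]$. By \eqref{mu} and \eqref{boot},
\begin{equation}\label{conseq}
\ell_n\le2k_{n+1},\qquad\Lambda_n\le3L_n^{11},\qquad Z_n\lesssim L_n^{-137}\mu_{n-1},\qquad|f_n|_0\lesssim\sqrt{k_{n+1}}\,\mu_n\le\sqrt{k_n}.
\end{equation}
The part of $\omega$ on $\cE_n$ has norm at most $2\norm{z_n}\le6Z_n$. Consequently,
\begin{equation}\label{tail}
\text{the part of $\omega$ on }\ \cP_n\cup\bigcup_{i>n}(\cE_i\cup\cP_i)\ \text{ has norm at most }5\mu_n.
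\end{equation}

\subsection{Step 2: the background and the mean flow}

Consider the weights
\[
w_n(j)\triangleq\min\Big\{\mu_n^{-1},\ \exp\frac{\operatorname{dist}(j,k_n\Z)}{\sqrt{k_n}}\Big\}\quad(n\ge0),\qquad
w_{n,t}(j)\triangleq\min\Big\{Z_n(t)^{-1},\ \exp\frac{|j|}{\sqrt{k_n}}\Big\}\quad(n\ge1).
\]
Both are at most $\ee$ on the axis and on the generations $i<n$, and $w_n\le\ee$ on $\cE_n$ as well. By \eqref{boot}, \eqref{tail} and $\norm\omega\le1$, Lemma \ref{L:confine} applies to $w_n$ on $[0,T]$ and to $w_{n,t}$ on $[0,t]$. Thus
\begin{equation}\label{outer}
\max\{w_n(j),w_{n,t}(j)\}\,|\omega_\xi(t)|\le|\xi|^{-20}\quad(\xi\notin\cD),\qquad
w_n(\pm h_n)=\mu_n^{-1},\qquad w_{n,t}(j_n^s)=Z_n(t)^{-1},
\end{equation}
where $w_{n,t}$ is omitted if $n=0$. For $0\le n\le N$ we decompose
\[
\omega=g_n+f_n+H_n,
\]
where $H_n$ is the part of $\omega$ on $\bigcup_{i>n}(\cE_i\cup\cP_i)\cup\{j=0,\ |l|>10k_{n+1}\}$. The \emph{background} $g_n$ consists of all outer modes, the axis modes with $|l|<k_{n+1}^{1/10}$, and the active modes off the axis with $|\xi|\le4k_n$.

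\begin{lemma}\label{L:back}
We have $\sum_\xi w_n(j)|\xi|^2|(g_n)_\xi|\lesssim k_n^3$ and $\sum_l|(g_n)_{(0,l)}|\lesssim\sqrt{k_n}$.
\end{lemma}
\begin{proof}
The outer modes contribute $O(1)$ by \eqref{outer}. For the active modes with $|\xi|\le10k_n$, use $w_n\le\ee$, $\norm\omega\le1$ and the Cauchy--Schwarz inequality.

It remains to consider $(0,l)$ with $10k_n<|l|<k_{n+1}^{1/10}$. This mode vanishes initially, and it is forced only by pairs off the axis. One member of such a pair has length at least $|l|/2>5k_n$, so it is outer or belongs to the set in \eqref{tail}. By \eqref{cbound} and \eqref{outer}, $|\omega_{(0,l)}|\lesssim|l|(|l|^{-19}+\mu_n)$. The sum of $|l|^2|\omega_{(0,l)}|$ over these $l$ is thus $\lesssim1+k_{n+1}^{2/5}\mu_n\lesssim1$.
\end{proof}

The noise cannot suppress the mean flow $U(t,y)\triangleq\langle u_1\rangle_x$, because $q$ vanishes on the axis. We show that $U$ is small near $y=0$.

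\begin{lemma}\label{L:mean}
We have $|U(t,0)|\lesssim k_{N+1}^{-17}$. For $1\le n\le N$,
\[
|U(t,y)|\lesssim L_n^{-138}k_n^{-1}+k_n^{3/4}y^2.
\]
\end{lemma}
\begin{proof}
We have $U(0,\cdot)=0$ and $\pd_tU=J_N\langle u_2\omega\rangle_x$. Only pairs of modes on opposite lines off the axis contribute to $\langle u_2\omega\rangle_x$. A pair removed by $J_N$ contains an outer mode of length at least $5k_{N+1}$. Since $|\omega|_0\lesssim k_{N+1}$, dropping $J_N$ causes a uniform error $O(k_{N+1}^{-17})$. As $\omega=0$ on $\{y=0\}$, the first claim follows.

For the second claim we bound $\langle u_2\omega\rangle_x$, using $\omega=g+f+H$ with index $n-1$. By oddness and Lemma \ref{L:back}, $|g|+|u_2[g]|\lesssim k_{n-1}^3|y|$. Also $|f|\le k_{n-1}$ and $|u_2[f]|\lesssim k_{n-1}\mu_{n-1}|y|$. The average $\langle u_2[g]f\rangle_x$ involves only the part of $g$ on $|j|=h_{n-1}$. This part is outer, so its vertical velocity is $O(\mu_{n-1}|y|)$ by \eqref{outer}. Using $|y|\le k_n^{-1}+k_ny^2$, we obtain
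\[
\big|\langle u_2[g+f]\,(g+f)\rangle_x\big|\lesssim k_{n-1}^6(y^2+\mu_{n-1}|y|)\lesssim k_n^{-5/4}+k_n^{3/4}y^2.
\]

Each remaining pair has a member in $\cE_i\cup\cP_i$ for some $i\ge n$. The coefficients of $\omega$ on this set have $\ell^1$ norm at most $k_i$. So the pairs whose other member is outer contribute $O(k_i^{-17})$. On $\cP_i$ the vertical velocity is $O(\mu_i)$, so the pairs within $\cP_i$ contribute $O(k_i\mu_i)=O(k_i^{-2})$. For a pair within $\cE_i$ with $\eta_1+\zeta_1=0$, the symmetrised coefficient of $\omega_\eta\omega_\zeta$ has modulus
\[
\tfrac12|\eta_1|\,\big||\eta|^{-2}-|\zeta|^{-2}\big|\lesssim\rho_ik_i^{-2}.
\]
These pairs contribute $\lesssim\rho_ik_i^{-2}d_iZ_i^2\le L_i^{-138}k_i^{-1}$. We sum over $i\ge n$ and integrate in time.
\end{proof}

\subsection{Step 3: the eddy compresses the packet}

For $0\le n\le N$, let $\beta_n(t,r)\in\mathbb C$ solve
\[
\pd_t\beta_n=-\lambda_n(t)\,\pd_r\overline{\beta_n},\qquad\beta_n(0,r)=\mu_nF(\log\ell_n(0)-r),\qquad r\in\R.
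\]
For the real and imaginary parts of $\beta_n$, this is a symmetric hyperbolic system whose coefficients do not depend on $r$. Its speeds are $\pm|\lambda_n|$, and $|\lambda_n|\le\Lambda_n$. It conserves every Sobolev norm in $r$. Hence
\begin{equation}\label{beta1}
|\pd_r^i\beta_n|\lesssim\mu_n\quad(i\le2),\qquad\beta_n(t,r)=0\quad\text{for }r\ge\log\ell_n(t).
\end{equation}
The real function $\mu_nF(\log\ell_n(t)-r)$ solves the same problem with $\Lambda_n$ in place of $\lambda_n$. The $H^1(\R)$ estimate for the difference gives
\begin{equation}\label{beta2}
\big|\beta_n(t,r)-\mu_nF(\log\ell_n(t)-r)\big|\lesssim\mu_n\int_0^t|\lambda_n-\Lambda_n|\dd t'.
\end{equation}
Fix a smooth $\phi$ with $\phi=0$ on $(-\infty,3]$ and $\phi=1$ on $[4,\infty)$. Let $\fa_n$ be the field on the lines $|j|=h_n$ that satisfies \eqref{sym} and
\[
(\fa_n)_{(h_n,l)}=\varphi_n(t,l)\triangleq\phi(l/k_n^8)\,l^{-1/2}\beta_n(t,\log l),\qquad l>0.
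\]
It is supported in the core of $\cP_n$, so $\pd_t^X\fa_n=\pd_t\fa_n$. Moreover, $\fa_n(0)=f_n(0)$. Put $\er_n\triangleq f_n-\fa_n$.

\begin{lemma}\label{L:packet}
For $0\le n\le N$,
\[
\norm{f_n}\le3\mu_n,\qquad\norm{\pd_y\er_n}\lesssim\ell_n(t)\,L_{n+1}^{-38}d_{n+1}^{-1/2}.
\]
\end{lemma}
\begin{proof}
We drop the index $n$ and write $+$ for the index $n+1$. Let $E$ be the part of $\omega$ on $\cE_n\cap\{|j|=k\}$. Let $g'$ consist of the axis modes of $g$ and the outer modes with $|j|\in\{h,k\}$, and put $V=u[g'+f]$. Only the lines $|j|\in\{0,h,k\}$ of $g$ contribute to $\Pi B(g,f)$. Therefore
\begin{equation}\label{feq}
\pd_t^Xf=\Pi B(E,f)-\Pi(V\cdot\nabla f)+R_1+R_2.
\end{equation}
Here $R_2$ is the contribution to $\Pi B(H,H)$ of the pairs within $\cE_{n+1}$, and
\[
R_1=\Pi\big[B(f,g)+B(g,g)+B(H,g+f)+B(g+f,H)+B(H,H)\big]-R_2.
\]

\emph{The term $R_1$.} We claim that
\begin{equation}\label{R1}
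\norm{\pd_yR_1}\lesssim k^6\mu.
\end{equation}
By \eqref{cbound} and Lemma \ref{L:back}, $\norm{\pd_yB(f,g)}\lesssim\norm f\,|g|_2\lesssim k^3\mu$.

If $\eta+\zeta\in\cP_n$, then $1\le\mu\,w_n(\eta_1)w_n(\zeta_1)$. So Lemma \ref{L:back} bounds the part of $\pd_yB(g,g)$ on $\cP_n$ by $Ck^6\mu$. A pair from $g$ that forces an axis mode of $\cC_n$ contains an outer mode of length at least $|l|/2\ge k_+^{1/10}/2$. By \eqref{outer} and Young's inequality, these pairs give $O(k_+^{-8/5})$.

Consider a pair with non-zero coefficient, with sum in $\cC_n$, and with exactly one member in $H$. If that member is off the axis, the other one has $|j|\ge k_+/4$. If it is on the axis, the other one has $|j|=h$ and $|l|\ge7k_+$. In both cases the other member is outer and has length at least $k_+/4$. These pairs give $O(k_+^{-16})$.

Finally, take a pair from $H$ whose first coordinates add up to $0$ or $\pm h$. Either both members lie on the axis, and the coefficient is zero, or both lie in $\cE_{n+1}$, or both lie in the set \eqref{tail} with index $n+1$. The last case gives $O(k_+^3\mu_+^2)$. This proves \eqref{R1}.

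\emph{The term $R_2$.} A pair in $R_2$ either consists of an eddy mode and a side-band mode, or has $\eta_1+\zeta_1=0$. In the first case $|c|\lesssim1$, and the side band has norm $\lesssim\gamma_+Z_+$. In the second case $|c|\lesssim\rho_+/k_+$. By Young's inequality and \eqref{boot},
\[
\norm{R_2}\lesssim L_+^{-60}\sqrt{d_+}\,Z_+^2\le L_+^{-38}d_+^{-1/2}.
\]
Also $\norm{\pd_yR_2}\le10k_+\norm{R_2}$. If $\ell(t)\le p_+$, then $Z_+(t)=\mu_+$ by \eqref{ellZ}. Otherwise $k_+\le\ell(t)$. In both cases
\begin{equation}\label{R2}
\norm{\pd_yR_2}\lesssim\mu+\ell(t)L_+^{-38}d_+^{-1/2}.
\end{equation}

The two transport terms in \eqref{feq} are orthogonal to $f$. By Lemma \ref{L:cancel} and $\mu\sqrt{d_+}\asymp L_+^{148}$,
\[
\frac{\mathrm d}{\mathrm dt}\norm f\le k^{-8}\norm{\pd_yR_1}+\norm{R_2}\le\mu/2.
\]
Since $\norm{f(0)}\le\frac52\mu$, the first assertion follows.

\emph{The field $V$.} We have
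\begin{equation}\label{V}
\norm{\pd_yV_1}_\infty\le k,\qquad\norm{\pd_yV_2}_\infty\le k^{-10},\qquad|V_1(x,0)|\le k^{-10},\qquad V_2(x,0)=0.
\end{equation}
The first bound follows from $|g'|_0+|f|_0\lesssim\sqrt k$. In the second and third bounds, the outer modes contribute $O(k^{-18})$ and $\cP_n$ contributes $O(k\mu)$. The axis modes do not contribute to $V_2$. Their contribution to $V_1(x,0)$ is $U(t,0)+O(k_+^{-1/2})$, because only the modes with $|l|>10k_+$ are missing and $\norm\omega\le1$. So Lemma \ref{L:mean} completes the proof of \eqref{V}.

Since $\operatorname{div}V=0$ and $\norm{\pd_x\er}\le k^{-7}\norm{\pd_y\er}$, it follows that
\begin{equation}\label{Ve}
|\langle\pd_y(V\cdot\nabla\er),\pd_y\er\rangle|=|\langle\pd_yV\cdot\nabla\er,\pd_y\er\rangle|\le\norm{\pd_y\er}^2.
\end{equation}
By \eqref{beta1}, $|\pd_l^i\varphi|\lesssim\mu l^{-1/2-i}$ for $i\le2$, and $\varphi=0$ for $l\ge\ell(t)$. Hence
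\[
\norm{\fa}+\norm{y\pd_y\fa}\lesssim L\mu,\qquad\norm{\pd_y\fa}+\norm{y\pd_y^2\fa}\lesssim\ell(t)\mu.
\]
Together with \eqref{V}, this yields
\begin{equation}\label{Vf}
\norm{\pd_y(V\cdot\nabla\fa)}\lesssim k^3\mu+k^{-9}\ell(t)\mu.
\end{equation}

\emph{The eddy.} Put $\epsilon_m=kE_{(k,m)}/(k^2+m^2)$. Then $\epsilon_{-m}=-\epsilon_m$, $\sum m\epsilon_m=\lambda$ and $\sum|m\epsilon_m|=\Lambda$. Let $a$ be supported in $\cC_n$ and satisfy \eqref{sym}, and write $a_l=a_{(h,l)}$. Then $\Pi B(E,a)$ has no axis modes. By \eqref{B} with $\eta=(k,m)$ and $\zeta=(-h,l-m)$,
\begin{equation}\label{BE}
B(E,a)_{(h,l)}=\sum_m\epsilon_m\Big(l-\frac m2\Big)\overline{a_{l-m}}.
\end{equation}
We symmetrise in $l$ and $l'=l-m$ to get
\[
\sum_ll^2B(E,a)_{(h,l)}\overline{a_l}=\sum_{l-l'=m}m\epsilon_m\Big(ll'+\frac{m^2}4\Big)\overline{a_l}\,\overline{a_{l'}}.
\]
Here $|m|\le2k$ and $|l|,|l'|\ge k^8$. By the Cauchy--Schwarz inequality,
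\begin{equation}\label{Ee}
|\langle\pd_yB(E,\er),\pd_y\er\rangle|\le\Lambda(1+k^{-14})\norm{\pd_y\er}^2\le(\Lambda+1)\norm{\pd_y\er}^2.
\end{equation}
For $l\ge k^8$, Taylor's formula in \eqref{BE} and $\sum\epsilon_m=0$ give
\[
B(E,\fa)_{(h,l)}=-\lambda\Big(l\pd_l+\frac12\Big)\overline\varphi+O(\Lambda k\mu\,l^{-3/2}).
\]
The main term equals $\pd_t\varphi$, apart from the term in which $\phi$ is differentiated. That term is $O(\Lambda\mu l^{-1/2})$ and is supported in $l\le4k^8$. Therefore
\begin{equation}\label{Ef}
\norm{\pd_y\big(\Pi B(E,\fa)-\pd_t\fa\big)}\lesssim k^9\mu.
\end{equation}

\emph{Conclusion.} We apply Lemma \ref{L:cancel} to $\pd_y\er$ and use \eqref{feq}, \eqref{R1}, \eqref{R2}, \eqref{Ve}, \eqref{Vf}, \eqref{Ee} and \eqref{Ef}. Since $\ell(t)\ge k^{12}$,
\[
\frac{\mathrm d}{\mathrm dt}\norm{\pd_y\er}\le(\Lambda+2)\norm{\pd_y\er}+C\ell(t)\big(k^{-3}\mu+L_+^{-38}d_+^{-1/2}\big).
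\]
We have $k^{-3}\mu\le L_+^{-38}d_+^{-1/2}$, $\ell'=\Lambda\ell$ and $\er(0)=0$. Gr\"onwall's inequality for $\norm{\pd_y\er}/\ell$ finishes the proof.
\end{proof}

\subsection{Step 4: the packet amplifies the next eddy}

\begin{lemma}\label{L:eddy}
For $1\le n\le N$,
\[
\norm{z_n}\le\tfrac52Z_n,\qquad\Lambda_n\ge\tfrac12\sqrt{d_n}\,Z_n,\qquad|\lambda_n-\Lambda_n|\le L_n^{-20}.
\]
\end{lemma}
\begin{proof}
The last inequality is trivial for $n=0$. We assume it for $n-1$ and prove all three for $n$, dropping the index $n$. Put
\[
M(t)\triangleq\sigma\mu_{n-1}^{-1}\beta_{n-1}(t,\log p).
\]
By \eqref{beta2}, the induction hypothesis and Lemma \ref{L:packet},
\begin{equation}\label{M}
|M-\Sigma'|\lesssim\sigma L_{n-1}^{-20}=L^{-2},\qquad k^{-1}\sqrt d\,\norm{\pd_y\er_{n-1}}\lesssim L^{-38}.
\end{equation}

Let $\xi\in\cE_n$ have $j,l>0$. We list the pairs of active frequencies with sum $\xi$. The first coordinates of active frequencies are $0$, $\pm h_i$, $\pm k_i$ and $\pm(k_i\pm h_{i-1})$. By the separation of scales, there are four possibilities:
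\begin{enumerate}[label=(\alph*)]\setlength\itemsep{0em}
\item one member is in $\cP_{n-1}$ and the other is in $\cE_n$;
\item one member is on the axis and the other is in $\cE_n$, on the line of $\xi$;
\item both members are in $\cP_n$;
\item the triad joins the two different side bands of generation $i\in\{n,n+1\}$ to a mode with $|j|=k_{i-1}$.
\end{enumerate}
Case (d) does not occur. Indeed, $m_i^+-m_i^-=10\rho_i$, so the third mode would have $|l|\ge8\rho_i>2k_{i-1}$ and would be outer.

\emph{Case} (a). These triads join the eddy to a side band. Their second coordinates have the same sign, since otherwise the packet mode would have $|l|\ge2k+p-7\rho>3k$. So the packet mode has $\big||l|-p\big|\le7\rho$. Write $b_l^+=\omega_{(h_{n-1},l)}$ and $b_l^-=\omega_{(-h_{n-1},l)}=-\overline{b_l^+}$. By \eqref{B} and \eqref{alpha},
\[
c\big((k,k),(0,p)\big)=-\alpha,\qquad c\big((k,k+p),(0,-p)\big)=-\alpha'.
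\]
The actual frequencies differ from these by $O(\rho)$, which changes $c$ by $O(\rho/k)=O(L^{-40}\alpha)$. With $l=p\pm5\rho+m'-m$, the contributions to $\pd_t^Xz^\pm(m')$ and to $\pd_t^Xz^0(m)$ are therefore
\[
\sqrt{\alpha\alpha'}\sum_m\big(1+O(L^{-40})\big)b_l^\pm z^0(m)\qquad\text{and}\qquad
\sqrt{\alpha\alpha'}\sum_\pm\sum_{m'}\big(1+O(L^{-40})\big)\overline{b_l^\pm}z^\pm(m').
\]
By \eqref{mu} and \eqref{beta1},
\[
\sqrt{\alpha\alpha'}\,b_l^+=\frac{M+O(\sigma\rho/k)}{\sqrt2\,d}+\sqrt{\alpha\alpha'}\,(\er_{n-1})_{(h_{n-1},l)}.
\]
We use Schur's test, \eqref{M}, $|M|\lesssim L^8$ and $\norm z\le3Z$. They show that case (a) contributes
\[
\big(\mathbb A(M)\otimes\one\one^*\big)z+O(L^{-32}Z),\qquad
\mathbb A(M)\triangleq\frac1{\sqrt2}\begin{pmatrix}0&\overline M&-M\\M&0&0\\-\overline M&0&0\end{pmatrix}.
\]
The matrix $\mathbb A(M)$ is Hermitian, depends $\R$-linearly on $M$, and has norm $|M|$.

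\emph{Case} (b). Advection by the mean flow gives the part of $-U\pd_x\omega$ on $\cE_n$, with $\omega$ restricted to $\cE_n$. We write it as $\mathbb Sz$. The operator $\mathbb S$ acts separately on $z^0$, $z^+$, $z^-$, and it is skew-Hermitian. By Lemma \ref{L:mean} and \eqref{chi}, for $\mathbf a\in\mathbb C^3$,
\begin{equation}\label{S}
\norm{\mathbb S(\mathbf a\otimes\chi)}\lesssim k\big(L^{-138}k^{-1}+k^{3/4}L^{480}k^{-2}\big)|\mathbf a|\lesssim L^{-138}|\mathbf a|.
\end{equation}
In the other term of case (b), the mode $(0,l)$ is advected. Its coefficient is at most $|l|/k$, and only $O(d)$ values of $l$ occur, all with $|l|\le5k$. For $|l|\ge k^{1/10}$ this mode belongs to $\er_{n-1}$. By \eqref{M}, the term has norm
\[
\lesssim k^{-1}\big(\sqrt d\,\norm{\pd_y\er_{n-1}}+k^{1/5}\big)Z\lesssim L^{-38}Z.
\]

\emph{Case} (c). By \eqref{cbound} and \eqref{boot}, the contribution has norm $\lesssim k^2\mu_n^2\le k^{-1}Z$.

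\emph{Pairs with an outer member.} Such a pair has an outer member of length at least $\sqrt k$. Indeed, let $\eta$ be outer with $|\eta|<\sqrt k$. Then $\xi-\eta$ is not on the line of $\xi$, whereas all active frequencies within distance $\rho$ of $\xi$ are on that line. So $\xi-\eta$ is outer. Now use $1\le Z(t)w_{n,t}(\eta_1)w_{n,t}(\zeta_1)$, the bound $\sum w_{n,t}(j)^2|\omega_\xi|^2\lesssim1$, \eqref{outer} and Young's inequality. These pairs contribute
\[
\lesssim\gamma^{-1}kZ\sum_{|\eta|\ge\sqrt k}|\eta|^{-20}\le k^{-1}Z.
\]

Altogether,
\begin{equation}\label{zeq}
\pd_t^Xz=\big(\mathbb A(M)\otimes\one\one^*\big)z+\mathbb Sz+O(L^{-32}Z),\qquad z(0)=(\mu_n,0,0)\otimes\chi.
\end{equation}
Let $\mathbf a=(a^0,a^+,a^-)$ solve $\mathbf a'=\mathbb A(M)\mathbf a$ with $\mathbf a(0)=(\mu_n,0,0)$. The real subspace $\{a^0\in\R,\ a^-=-\overline{a^+}\}$ is invariant for every complex $M$. Hence $a^0$ is \emph{exactly} real. With $\Sigma'\ge0$ in place of $M$, the solution would be $\mu_n(\cosh\Sigma,\,2^{-1/2}\sinh\Sigma,\,-2^{-1/2}\sinh\Sigma)$. We have $Z\le\mu_n\ee^\Sigma\le2Z$, so \eqref{M} and Gr\"onwall's inequality give
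\begin{equation}\label{a}
|\mathbf a|\le\big(2+O(L^{-2})\big)Z,\qquad a^0=\big(1+O(L^{-2})\big)Z>0.
\end{equation}

The vector $\mathbf a\otimes\chi$ is supported in the core of $\cE_n$, where $q=0$. By \eqref{chi} and \eqref{S}, it satisfies \eqref{zeq} too. We apply Lemma \ref{L:cancel} to the difference. Since $\mathbb S$ is skew-Hermitian and $|M|\le\Sigma'+1$, we obtain
\[
\norm{z-\mathbf a\otimes\chi}(t)\lesssim L^{-32}\int_0^t\ee^{\Sigma(t)-\Sigma(t')}Z(t')\dd t'\lesssim L^{-32}Z(t).
\]
The factors $2kl/(k^2+l^2)$ in the definition of $\Lambda$ lie in $[\frac9{10},1]$. So the first two assertions follow from \eqref{a} and \eqref{chi}. Finally, $a^0\chi\ge0$, and therefore
\[
|\lambda-\Lambda|\le\sum_m\big|z^0(m)-|z^0(m)|\big|\le2\sqrt d\,\norm{z^0-a^0\chi}\lesssim L^{-32}\sqrt d\,Z\le L^{-21}.
\]
This gives the third assertion and closes the induction.
\end{proof}

\subsection{Step 5: concluding the proof of Proposition \ref{P:growth}}

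By Lemmas \ref{L:packet} and \ref{L:eddy}, the bounds on $\norm{f_n}$ and $\norm{z_n}$ in \eqref{boot} are strict at time $T$. Next, $Z_n'\le\sigma_nZ_n$. Lemma \ref{L:eddy} and \eqref{conseq} then give
\[
\sqrt{d_n}\,Z_n(T)\le1+2\sigma_n\int_0^T\Lambda_n\dd t\le1+2L_n^8\log(2k_{n+1})\le3L_n^{10}.
\]
So the third bound in \eqref{boot} is strict as well.

Let $1\le n<N$, and suppose that $\ell_n(T)\ge\ee^{1/5}p_{n+1}$. The function $\log(\ell_n/p_{n+1})$ is negative at $t=0$, and its derivative is at most $3L_n^{11}$. It therefore spends a time of at least $L_n^{-11}/30$ in $[\frac1{10},\frac15]$, where $F=1$. Since $\sigma_{n+1}=L_n^{16}$ and $\mu_{n+1}\ge k_{n+2}^{-1/2}$, we get
\[
Z_{n+1}(T)\ge\tfrac12\,2^{-L_n^4/2}\exp\big(L_n^5/30\big)>L_{n+1}^{11}.
\]
This contradicts \eqref{boot}. Hence the bound on $\ell_n$ is strict at time $T$ for all $n<N$.

Moreover, $T<1$. Indeed, $\ell_0\equiv\ee^{1/5}p_1$, so $\Sigma_1(t)=L_1^8t$. If $T=1$, then $Z_1(T)\ge\frac12\,2^{-L_1^2/2}\exp(L_1^8)$, which again contradicts \eqref{boot}.

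By the maximality of $T$, the one remaining inequality is an equality: $\ell_N(T)=\ee^{1/4}p_{N+1}$. Thus
\[
\int_0^1|\omega^N|_0\dd t\ge\int_0^T\Lambda_N\dd t=\log\frac{\ell_N(T)}{k_N^{12}}\ge(L_N^2-12L_N)\log2\ge\tfrac12L_{N+1}.
\]
This proves Proposition \ref{P:growth}.\qed

\section{Finite-time blow-up}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $q$ from Lemma \ref{L:symbol} and $u_0$ from \eqref{data}. Part (2) follows from Lemma \ref{L:local}.

Suppose that $X=\kappa W$ is $K$-oscillating. Since $|a|_0\lesssim\norm a_{H^2}$, Proposition \ref{P:growth} shows that $\sup_{t\le1}\norm{\omega^N}_{H^2}\to\infty$. By Lemma \ref{L:stab}, $\tau^*\le1$.

It remains to estimate the probability that $\kappa W$ is not $K$-oscillating. We may assume that $\kappa$ is large, since otherwise the claim holds with a large $C_W$. For each $\xi$, Definition \ref{def:osc} involves $O(|\xi|^{24})$ triads, and \eqref{nonres} gives $|\Phi|\gtrsim|\xi|^{148}$ for each of them. By Hypothesis $({\mathbf H}_W)$, $|\Psi(\kappa\Phi)|\ge C_W^{-1}\kappa|\xi|^{148}\ge1$. Lemma \ref{L:osc} and Chebyshev's inequality yield
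\[
\p(\tau^*>1)\le C_W\sum_{\xi\ne0}\frac{|\xi|^{24}\,|\xi|^{116}}{\kappa\,|\xi|^{148}}\le\frac{C_W}\kappa,
\]
where $C_W$ changes from one occurrence to the next. For Brownian motion $\Psi(\kappa\Phi)=\kappa^2\Phi^2/2$, and the same sum is $O(\kappa^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\omega$ be the solution driven by $\kappa W$ with datum $\delta\omega_0$. Then $\delta^{-1}\omega(t/\delta)$ is the solution with datum $\omega_0$ driven by $X(t)=\kappa W(t/\delta)$, and its maximal time is $\delta\tau^*$.

If $W$ is a Brownian motion, then $X$ has the law of $\kappa\delta^{-1/2}W$. So (1) follows from Theorem \ref{T1}. If $W(t)=t$, then $X=(\kappa/\delta)W$. For $\delta<\kappa/C_W$, Theorem \ref{T1} shows that the deterministic event $\{\delta\tau^*\le1\}$ has positive probability. This proves (2).
\end{proof}

\begin{thebibliography}{99}\small\setlength\itemsep{0pt}

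\bibitem{Agresti} A. Agresti, On the absence of blow-up in the 3D Navier--Stokes equations with transport noise, arXiv:2607.15140.

\bibitem{AGMT} D. Alonso-Or\'an, R. Granero-Belinch\'on, Y. Miao and H. Tang, Pseudo-differential noise and nonlocal singularity formation in the stochastic C\'ordoba--C\'ordoba--Fontelos equation, arXiv:2609.02019.

\bibitem{APT} D. Alonso-Or\'an, P. H. C. Pang and H. Tang, Damping-diffusion-noise interactions in the stochastic Camassa--Holm equation, arXiv preprint, October 2024.

\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772.

\bibitem{Applebaum} D. Applebaum, \emph{L\'evy Processes and Stochastic Calculus}, 2nd ed., Cambridge University Press, 2009.

\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, Global regularity of 3D rotating Navier--Stokes equations for resonant domains, \emph{Indiana Univ. Math. J.} 48 (1999).

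\bibitem{BMX} M. Bagnara, M. Maurelli and F. Xu, No blow-up by nonlinear It\^o noise for the Euler equations, arXiv:2305.09852.

\bibitem{BFM} Z. Brze\'zniak, F. Flandoli and M. Maurelli, Existence and uniqueness for stochastic 2D Euler flows with bounded vorticity, \emph{Arch. Ration. Mech. Anal.} 221 (2016).

\bibitem{CaG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{ChG} K. Chouk and M. Gubinelli, Nonlinear PDEs with modulated dispersion I: nonlinear Schr\"odinger equations, \emph{Comm. Partial Differential Equations} 40 (2015).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, \emph{Invent. Math.} 181 (2010).

\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012).

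\bibitem{CMZ} D. C\'ordoba and L. Mart\'inez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,\frac12-\epsilon}\cap L^2$ force, arXiv:2309.08495.

\bibitem{dBD} A. de Bouard and A. Debussche, Blow-up for the stochastic nonlinear Schr\"odinger equation with multiplicative noise, \emph{Ann. Probab.} 33 (2005).

\bibitem{EM} T. M. Elgindi and N. Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, \emph{Arch. Ration. Mech. Anal.} 235 (2020).

\bibitem{ES} T. M. Elgindi and K. R. Shikh Khalil, Strong ill-posedness in $L^\infty$ for the Riesz transform problem, arXiv:2207.04556.

\bibitem{Fjortoft} R. Fj{\o}rtoft, On the changes in the spectral distribution of kinetic energy for twodimensional, nondivergent flow, \emph{Tellus} 5 (1953).

\bibitem{FL} F. Flandoli and D. Luo, High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations, \emph{Probab. Theory Related Fields} 180 (2021).

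\bibitem{JR} S. Jiao and M. Romito, Delayed blow-up in 3D fluids via pseudo-transport noise, arXiv:2605.28194.

\bibitem{KTW} K. H. Karlsen, H. Tang and F.-Y. Wang, Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows, arXiv:2605.16963.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Palasek} S. Palasek, Finite-time blow-up in an elementary model of the 3D Navier--Stokes equations, arXiv:2605.13827.

\bibitem{Scheutzow} M. Scheutzow, Stabilization and destabilization by noise in the plane, \emph{Stochastic Anal. Appl.} 11 (1993).

\bibitem{TW} H. Tang and F.-Y. Wang, A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise, arXiv:2208.08312.

\bibitem{Tao} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016).

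\bibitem{Wolibner} W. Wolibner, Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long, \emph{Math. Z.} 37 (1933).

\bibitem{Yudovich} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).

\end{thebibliography}
\end{document}
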